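\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cC}{{\cal C}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\GP}{\Gamma^{\rm P}}

\title{Scalar condensate decay from ring diagrams\\ at all orders and at any amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rate at which an oscillating scalar condensate $\varphi$ decays into bosons $\chi$ can be computed from parametric resonance or from cut ring diagrams.
The two results have been matched only for the leading terms of an expansion in amplitude and velocity, and the diagrams have been regarded as unusable for broad resonance.
We prove that they agree at every order, separately for every process $n\varphi\to2\chi$, and give a residue formula for all coefficients.
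When $\varphi\to2\chi$ is open, we find the exact radius of convergence and the large-order behavior of the series, and show that a resummation of the same cuts gives the exact rate at any amplitude.
When it is closed, the cuts can converge to a wrong value, but a resummation of the uncut diagrams is still exact.
We also prove that, for small amplitude and $0<2m_\chi<m_\varphi$, the finite-time rate approaches the diagrammatic one on a time scale independent of the coupling.
Its Taylor coefficients, however, have no long-time limit from eighth order on.
\end{abstract}

\section{Introduction}\label{sec:intro}

Coherently oscillating scalar fields are common in cosmology.
The best-known case is the inflaton, whose energy must be handed over to lighter particles before the hot Universe can begin.
Such a field is not just a collection of independently decaying quanta.
Several quanta can annihilate together, and the field modulates the mass of its own decay products.
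For bosonic products this leads to parametric resonance~\cite{DK,TB,KLS}.

There are two ways to assign a decay rate to the condensate.
Ref.~\cite{Yoshimura} obtains it as the momentum integral of the growth factor of the daughter mode functions.
Ref.~\cite{MM} obtains it by cutting ring diagrams in a coherent state.
It finds agreement with Ref.~\cite{Yoshimura} for the lowest-order term of each process $n\varphi\to2\chi$, and for the terms of the $n=1$ process that are most singular at small daughter velocity.
Kamada and Sakurai~\cite{KS1} point out that both approaches evaluate one vacuum-to-vacuum amplitude.
They extend the explicit comparison to $n=1,2$ and up to sixth order in the amplitude, where three of the five $n=1$ terms are compared.
In Ref.~\cite{KS2} they follow the rate at a finite time $T$ numerically and infer that its approach to the diagrammatic value does not depend on the coupling.
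They support this with an exactly solvable bosonic Rabi model.

That the amplitude is the same does not settle the equality of the rates.
One approach takes $T\to\infty$ at fixed amplitude, while the other expands in the amplitude first.
We will see that, for the finite-time rate of Ref.~\cite{KS2}, these two operations do not commute.
The range of validity of the diagrams is also open.
Ref.~\cite{MM} locates the breakdown of the expansion only near threshold, and broad resonance has been left to other methods, such as the semiclassical one of Ref.~\cite{XX}.

In this paper, we answer these questions in the model of Refs.~\cite{MM,KS1,KS2}, whose dimensionless amplitude is denoted by $\theta$.
\begin{enumerate}
\item The two approaches agree at every order in $\theta$, for every $n$ and for all masses away from the thresholds $nm_\varphi=2m_\chi$ [Eq.~\eqref{eq:all}].
\item For $m_\varphi>2m_\chi$, the series of cuts converges exactly for $|\theta|\le\theta_c$, where $\theta_c$ is the amplitude at which the first instability band reaches zero momentum [Eqs.~\eqref{eq:large} and \eqref{eq:radius}].
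\item The ring diagrams determine the exact rate at \emph{every} amplitude. For $m_\varphi>2m_\chi$ their cuts suffice [Eq.~\eqref{eq:resum}]. Otherwise we use the uncut diagrams [Eq.~\eqref{eq:resum2}].
\item For $0<2m_\chi<m_\varphi$, the relative difference between the finite-time and diagrammatic rates is $O(1/m_\varphi T)$, uniformly for small $\theta$ [Eq.~\eqref{eq:finite}].
\end{enumerate}

Our tools come from the theory of Hill's equation.
Hill's determinant~\cite{WW,MW}, the analytic characteristic exponent~\cite{MO,JM}, contour integrals around instability bands~\cite{KP} and trace formulas~\cite{ZF,KK} are all classical.
It is also known that the poles of the small-$\theta$ expansion of the Mathieu spectrum are related to its instability bands~\cite{BD,GMS}.
What we add is the identification of the cuts with residues at these poles, and the analysis at complex amplitude and at finite time.
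As in the earlier work, $\varphi$ is a fixed background without fluctuations or back reaction.

The plan of the paper is the following.
Sec.~\ref{sec:review} defines the two rates.
We write each of them as a contour integral in Secs.~\ref{sec:param} and \ref{sec:diag}.
They are compared order by order in Sec.~\ref{sec:orders}, at finite amplitude in Sec.~\ref{sec:amplitude}, and at finite time in Sec.~\ref{sec:time}.
Sec.~\ref{sec:concl} contains our conclusions.
Appendix~\ref{app:edges} locates the band edges at complex amplitude, and appendix~\ref{app:sing} computes the singularity at $\theta_c$.

\section{Review of the two approaches}\label{sec:review}

A real scalar $\chi$ of mass $m_\chi\ge0$ couples to the background $\varphi=A_\varphi\cos m_\varphi t$ through ${\cal L}\supset\frac12\mu\varphi\chi^2$.
For a mode of momentum $k$ we use
\begin{equation}
z=\frac{m_\varphi t}{2},\quad
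h=\frac{4(k^2+m_\chi^2)}{m_\varphi^2},\quad
E=\sqrt h,\quad
h_0=\frac{4m_\chi^2}{m_\varphi^2},\quad
\theta=\frac{2\mu A_\varphi}{m_\varphi^2},\quad
\cN=\frac{m_\varphi^4}{64\pi^2}.
\end{equation}
Then $(m_\varphi/2)\,d^3k/(2\pi)^3=\cN\sqrt{h-h_0}\,dh$ after the angular integration.
The process $n\varphi\to2\chi$ is open for $n^2>h_0$, and its daughter velocity is $\beta_n=\sqrt{1-h_0/n^2}$.

\subsection{Parametric-resonance approach}

The mode functions obey the Mathieu equation
\begin{equation}\label{eq:mathieu}
u''+(h-2\theta\cos2z)\,u=0 .
\end{equation}
Let $M$ be the matrix that evolves $(u,u'/E)$ over one period $\pi$, and let $\Delta(h,\theta)=\frac12{\rm tr}\,M$.
We use three standard facts.

\begin{itemize}
\item[(F1)] $\Delta$ is entire in $(h,\theta)$ and even in $\theta$.
The roots of $\Delta=1$ and $\Delta=-1$ are the periodic and antiperiodic eigenvalues of $-\partial_z^2+2\theta\cos2z$.
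For $\theta>0$ they are real and simple, and are ordered as $a_0<b_1<a_1<b_2<a_2<\cdots$, with $a_0<0$.
Even labels are periodic, and $a_n=b_n=n^2$ at $\theta=0$~\cite{MW,DLMF}.

\item[(F2)] For real $\theta$, the equation $\cos\pi\nu=\Delta$ has a solution $\nu(h,\theta)$ that is analytic with $\im\nu>0$ in $\im h>0$.
It is jointly continuous for $\im h\ge0$ and equals $E$ at $\theta=0$.
On the real axis it is imaginary below $a_0$, equals $n+i\lambda$ in the instability band $(b_n,a_n)$, and is real elsewhere.
Here $\lambda$ is the growth factor, $u\sim e^{\lambda z}$~\cite{MO,JM}.

\item[(F3)] Hill's determinant is~\cite{WW,MW}
\begin{equation}\label{eq:hill}
\det\left[\delta_{jl}+\theta\,\frac{\delta_{j,l+1}+\delta_{j,l-1}}{(\kappa+2j)^2-h}\right]_{j,l\in\mathbb Z}
=\frac{\cos\pi\kappa-\Delta(h,\theta)}{\cos\pi\kappa-\cos\pi E}.
\end{equation}
\end{itemize}

The decay rate per volume at long times is~\cite{Yoshimura,KS1}
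\begin{equation}\label{eq:GP}
\GP(\theta)=\cN\int_{h_0}^\infty dh\,\sqrt{h-h_0}\;\im\nu(h,\theta)=\sum_{n\ge1}\GP_n(\theta),
\end{equation}
where $\GP_n$ comes from the $n$th instability band.
This definition makes no assumption on the size of $\theta$.

\subsection{Feynman-diagrammatic approach}

Each background leg changes the loop energy by $\pm m_\varphi$.
A ring with $2p$ legs is therefore described by a closed walk $s=(s_1,\dots,s_{2p})$, with $s_0=s_{2p}=0$ and $s_j-s_{j-1}=\pm1$.
Let $W_p$ be the set of these walks, and define
\begin{equation}\label{eq:J}
J_s(h;\eta)=\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\prod_{j=1}^{2p}\frac1{D_j},\qquad
D_j=(\omega+2s_j)^2-h-\eta_j .
\end{equation}
The $\eta_j$ are auxiliary shifts of the squared masses, and we write $J_s(h)=J_s(h;0)$.
The sum of the rings is $\sum_p{\cal M}^{(p)}_\varepsilon\theta^{2p}$, with
\begin{equation}\label{eq:ring}
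i{\cal M}^{(p)}_\varepsilon=\frac{\cN}{4p}\sum_{s\in W_p}\int_{h_0}^\infty dh\,\sqrt{h-h_0}\;J_s(h-i\varepsilon).
\end{equation}
The weight $1/(4p)$ comes from expanding $\frac12{\rm Tr}\ln$.
Grouping equivalent walks reproduces the symmetry factors of Ref.~\cite{KS1}.
For example, the $20$ walks with $p=3$ form classes of $6$, $12$ and $2$ walks, which gives $1/2$, $1$ and $1/6$.

The rate is $2\im{\cal M}$, evaluated by cutting two lines.
A single cut can diverge, because an uncut line may carry the same momentum as a cut one.
Following Ref.~\cite{MM}, we cut with small, positive and pairwise different $\eta_j$, and remove them at the end.
The coefficient of $\theta^{2p}$ for $n\varphi\to2\chi$ is then
\begin{align}
\Gamma_n^{(p)}&=\frac{\pi^2\cN}{p}\sum_{s\in W_p}\lim_{\eta\to0}X_{s,n}(\eta),\label{eq:cutdef}\\
X_{s,n}(\eta)&=\sum_{(j,l):\,s_j-s_l=n}\int_{h_0}^\infty dh\,\sqrt{h-h_0}\int\frac{d\omega}{2\pi}\,
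\delta(D_j)\,\delta(D_l)\prod_{i\ne j,l}\frac1{D_i}.\label{eq:X}
\end{align}
It vanishes for $n>p$ and for $n^2<h_0$.
We write $\Gamma^{(p)}=\sum_{n=1}^p\Gamma^{(p)}_n$.
The cuts are singular at a threshold, so we assume $h_0\notin\{1,4,9,\dots\}$ whenever they are used.

\section{Results of the parametric-resonance approach}\label{sec:param}

\subsection{Characteristic exponent away from the resonances}\label{sec:estimate}

The growth factor has no Taylor expansion in $\theta^2$ at a resonance.
We therefore work at complex $h$, away from the resonances.
Fix $0<r\le1/4$ and suppose that
\begin{equation}\label{eq:region}
{\rm dist}(E,\mathbb Z)\ge r .
\end{equation}
Free evolution of $(u,u'/E)$ over a time $z$ has norm $e^{|\im E|z}$, and $\int_0^\pi|2\cos2z|\,dz=4$.
Hence the term of order $\theta^j$ in the Dyson series of $M$ obeys
\begin{equation}\label{eq:dyson}
\|M_j\|\le\frac{e^{\pi|\im E|}}{j!}\left(\frac{4|\theta|}{|E|}\right)^j
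\end{equation}
for all complex $\theta$.
On the circle $|\nu-E|=r/2$ one has
\begin{equation}
|\cos\pi\nu-\cos\pi E|=2\left|\sin\frac{\pi(\nu+E)}2\,\sin\frac{\pi(\nu-E)}2\right|\ge{\rm const}\times e^{\pi|\im E|},
\end{equation}
with a positive constant depending only on $r$.
By Rouch\'e's theorem there is $c=c(r)>0$ such that, for $|\theta|\le2c|E|$, the equation $\cos\pi\nu=\Delta$ has exactly one root inside this circle and none on it.
This root is analytic in $(E,\theta)$ and even in $\theta$.
For real $\theta$ and $\im h\ge0$ it is the function of (F2), because that function starts from $E$ at $\theta=0$ and cannot cross the circle.
Cauchy's inequality gives
\begin{equation}\label{eq:nuexp}
\nu=E+\sum_{p\ge1}\nu_p(h)\,\theta^{2p},\qquad |\nu_p|\le(2c|E|)^{-2p}.
\end{equation}
In particular, $\nu=E+\nu_1\theta^2+O(|\theta|^4/|h|^2)$ uniformly for $|\theta|\le c|E|$.

\subsection{Expansion coefficients from Hill's determinant}

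Take $\im h>0$ and $\theta$ small, so that $\im\nu>0$.
We use
\begin{equation}
2(\cos\pi\nu-\cos\pi\kappa)=e^{-i\pi\nu}\big(1-e^{i\pi(\nu+\kappa)}\big)\big(1-e^{i\pi(\nu-\kappa)}\big).
\end{equation}
The logarithms of the last two factors average to zero over $-1\le\kappa\le1$.
The average of the logarithm of the right-hand side of Eq.~\eqref{eq:hill} is thus $-i\pi(\nu-E)$.

On the left-hand side we expand $\ln\det={\rm Tr}\ln$, which converges for small $\theta$ because the perturbation is of trace class.
Odd powers have zero trace.
The trace of the $2p$th power is a sum over a starting site $j$ and a walk $s\in W_p$.
With $\omega=\kappa+2j$, the sum over $j$ and the average over $\kappa$ combine into $\frac12\int d\omega$.
Comparing the two sides, we find
\begin{equation}\label{eq:nup}
\nu_p(h)=-\frac{i}{2p}\sum_{s\in W_p}J_s(h),\qquad\mbox{in particular}\quad \nu_1=-\frac1{4E(h-1)}.
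\end{equation}
Doing the $\omega$ integral by residues shows that $\nu_p$ is a rational function of $E$, with poles only at integers.

\subsection{Rate of each instability band}\label{sec:band}

Let $\cC_n$ be the counterclockwise contour $|\sqrt h-n|=r$, with $r$ so small that $h_0$ lies outside every $\cC_n$, $n\ge1$.
The band edges differ from $n^2$ by at most $2|\theta|$.
For small real $\theta$, uniformly in $n$, the contour $\cC_n$ therefore encloses the $n$th band and no other, and $\GP_n=0$ for $n^2<h_0$.

We extend $\nu$ to the lower half plane by $\nu(\bar h)=\overline{\nu(h)}$.
On $\cC_n$ this is the root constructed in Sec.~\ref{sec:estimate}, by its uniqueness.
Inside $\cC_n$ it is analytic except across the band, where it jumps by $2i\lambda$.
Shrinking the contour onto the band gives, for $n^2>h_0$,
\begin{equation}\label{eq:Pcontour}
\boxed{\;\GP_n(\theta)=\frac{i\cN}{2}\oint_{\cC_n}dh\,\sqrt{h-h_0}\;\nu(h,\theta)\;}\,.
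\end{equation}
The right-hand side is analytic in a disk $|\theta|<\theta_0$ that does not depend on $n$.
For $n\ge2$, the functions $E$ and $\nu_1$ are regular inside $\cC_n$ and drop out.
The length of $\cC_n$ and the factor $\sqrt{h-h_0}$ are both $O(n)$, so Eq.~\eqref{eq:nuexp} gives $\GP_n=O(|\theta|^4/n^2)$.
The sum over $n$ thus converges uniformly in the disk, and it can be expanded term by term.

\subsection{Total rate at arbitrary amplitude}

Now let $\theta$ be any real number.
We apply Cauchy's theorem to $G=\sqrt{h-h_0}\,(\nu-E)$ in the upper half disk of radius $R=(j+\frac12)^2$, with $j$ a large integer.
On the arc, Eq.~\eqref{eq:region} holds and $G=-\theta^2/(4h)+O(|h|^{-3/2})$.
Therefore $\int_{-R}^RG\,dh\to i\pi\theta^2/4$.

For $h>h_0$, the imaginary part of $G$ is the integrand of Eq.~\eqref{eq:GP}.
For $h<h_0$, it is $\sqrt{h_0-h}\,\re(\nu-E)$.
Using $\int_0^{h_0}\sqrt{h(h_0-h)}\,dh=\pi h_0^2/8$, we obtain
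\begin{equation}\label{eq:trace}
\boxed{\;
\begin{aligned}
\GP(\theta)&=\re F(\theta),\qquad F(\theta)=\cN\left[\frac{\pi\theta^2}{4}+\frac{\pi h_0^2}{8}-\Phi(\theta)\right],\\
\Phi(\theta)&=\int_{a_0(\theta)}^{h_0}dh\,\sqrt{h_0-h}\;\nu(h,\theta)
\end{aligned}\;}\,.
\end{equation}
This is a trace formula of the type found in Refs.~\cite{ZF,KK}.
Its use here is that it replaces infinitely many bands by an integral over a finite interval, which we can continue in $\theta$.

\section{Results of the Feynman-diagrammatic approach}\label{sec:diag}

\subsection{Cuts as residues}

Fix a walk $s$ and an integer $n$ with $n^2>h_0$, and put $E_j=\sqrt{h+\eta_j}$.
For $\im h>0$, the poles of the integrand of Eq.~\eqref{eq:J} in the upper half plane are at $\omega=E_j-2s_j$.
They give
\begin{equation}\label{eq:Jres}
J_s(h;\eta)=\sum_j\frac{i}{2E_j}\prod_{l\ne j}\frac{1}{[E_j-E_l-2(s_j-s_l)]\,[E_j+E_l-2(s_j-s_l)]}.
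\end{equation}
This expression continues $J_s$ meromorphically to $\cC_n$ and its interior.

If $s_j=s_l$, the denominator is the nonzero constant $\eta_j-\eta_l$.
Otherwise the first bracket does not vanish for small $\eta$.
The second bracket vanishes inside $\cC_n$ only if $s_j-s_l=n$, and then at the single point where $E_j+E_l=2n$.
The pole is simple because the $\eta$'s are different, and the first bracket equals $-2E_l$ there.
The pair $(j,l)$ thus contributes the residue
\begin{equation}\label{eq:res}
\frac{-i}{4E_jE_l\,\partial_h(E_j+E_l)}\prod_{i\ne j,l}\frac1{D_i}\bigg|_{\omega=E_j-2s_j}.
\end{equation}

In Eq.~\eqref{eq:X}, the two delta functions require $\pm E_j\pm E_l=2n$.
For small $\eta$ only the two plus signs are possible, so
\begin{equation}
\delta(D_j)\,\delta(D_l)=\frac{\delta(\omega+2s_j-E_j)\,\delta(E_j+E_l-2n)}{4E_jE_l}.
\end{equation}
The cut through lines $j$ and $l$ is therefore $(i/2\pi)\sqrt{h-h_0}$ times the residue~\eqref{eq:res}.
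Summing over the pairs, we find
\begin{equation}\label{eq:Fcontour}
\boxed{\;X_{s,n}(\eta)=\frac1{4\pi^2}\oint_{\cC_n}dh\,\sqrt{h-h_0}\;J_s(h;\eta)\;}\,.
\end{equation}

\subsection{Cancellation of the divergences}

For $h\in\cC_n$, the sum~\eqref{eq:Jres} is the $\omega$ integral of $(2\pi)^{-1}\prod_jD_j^{-1}$ around circles of radius $r$ centered at the distinct points among $E-2s_j$.
At $\eta=0$ the remaining poles, $-E-2s_l$, are at a distance of at least $2r$ from these centers.
No pole meets the circles for small $\eta$, so $J_s(h;\eta)$ is analytic at $\eta=0$, uniformly on $\cC_n$.

Consequently the limit in Eq.~\eqref{eq:cutdef} exists for every diagram and every $n$.
It is obtained by setting $\eta=0$ in Eq.~\eqref{eq:Fcontour}.

The pinch technique of Ref.~\cite{KS1} gives the same value.
There one keeps a single copy of each repeated propagator, cuts, and then differentiates with respect to the masses.
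Eq.~\eqref{eq:Fcontour} holds for the reduced product by the same derivation.
The derivatives can be taken under the contour integrals, where they restore the repeated propagators.

\section{Equality at all orders}\label{sec:orders}

Eqs.~\eqref{eq:cutdef}, \eqref{eq:Fcontour} and \eqref{eq:nup} give
\begin{equation}
\Gamma_n^{(p)}=\frac{\cN}{4p}\sum_{s\in W_p}\oint_{\cC_n}dh\,\sqrt{h-h_0}\,J_s(h)
=\frac{i\cN}2\oint_{\cC_n}dh\,\sqrt{h-h_0}\,\nu_p(h).
\end{equation}
The last expression is the coefficient of $\theta^{2p}$ in Eq.~\eqref{eq:Pcontour}.
This proves the equality at all orders.

To evaluate the coefficients, we integrate Eq.~\eqref{eq:Pcontour} by parts, which gives $-\frac{i}{3}\cN\oint(h-h_0)^{3/2}d\nu$.
For small $\theta$ the map $h\mapsto\nu$ is close to $\sqrt h$ near $\cC_n$, and so it is invertible there.
Its inverse is the Mathieu characteristic value of non-integer order, $h=a(\nu,\theta)$.
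With $[\theta^{2p}]$ denoting a Taylor coefficient, we arrive at
\begin{equation}\label{eq:all}
\boxed{\;\Gamma_n^{(p)}=[\theta^{2p}]\,\GP_n(\theta)=\frac{m_\varphi^4}{96\pi}\,\mathop{\rm Res}_{\nu=n}\,[\theta^{2p}]\big(a(\nu,\theta)-h_0\big)^{3/2}\;}
\end{equation}
for all $p\ge1$ and $n^2>h_0$.
This is an identity in $\beta_n$, so it covers every term of the double expansion of Ref.~\cite{KS1}.
By Sec.~\ref{sec:band}, we also have $\GP=\sum_p\Gamma^{(p)}\theta^{2p}$ for small real $\theta$.

As a check, we insert the known expansion $a=\nu^2+c_1\theta^2+c_2\theta^4+c_3\theta^6+\cdots$, where~\cite[\S28.15]{DLMF}
\begin{equation}
c_1=\frac1{2(\nu^2-1)},\quad
c_2=\frac{5\nu^2+7}{32(\nu^2-1)^3(\nu^2-4)},\quad
c_3=\frac{9\nu^4+58\nu^2+29}{64(\nu^2-1)^5(\nu^2-4)(\nu^2-9)}.
\end{equation}
For $p=3$ we need the residue of $\frac32w^{1/2}c_3+\frac34w^{-1/2}c_1c_2-\frac1{16}w^{-3/2}c_1^3$, with $w=\nu^2-h_0$.
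At $\nu=1$, with $x=\beta_1^{-2}$ and in units of $\beta_1/2^{15}$, the three terms give
\begin{equation*}
125+60x-72x^2+72x^3-60x^4,\quad 56x+96x^2-72x^3+240x^4,\quad -48x^2-96x^3-240x^4 .
\end{equation*}
Their sum yields
\begin{equation}
\Gamma^{(3)}_1=\frac{m_\varphi^4}{768\pi\,4^6\beta_1^7}\left(-60-96\beta_1^2-24\beta_1^4+116\beta_1^6+125\beta_1^8\right).
\end{equation}
This is the diagrammatic result of Ref.~\cite{KS1}, including the last two terms, which had no parametric-resonance counterpart there.

\section{Equality at any amplitude}\label{sec:amplitude}

\subsection{Radius of convergence}\label{sec:radius}

In this subsection and the next, the decay $\varphi\to2\chi$ is open, that is, $0\le h_0<1$.
The lowest antiperiodic eigenvalue $b_1(\theta)$ is concave, being a minimum of linear functions of $\theta$.
The trial function $\sin z$ gives $b_1<1-\theta$ for $\theta>0$.
Hence $b_1$ decreases strictly from $1$, and there is a unique $\theta_c$ with
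\begin{equation}\label{eq:thetac}
b_1(\theta_c)=h_0,\qquad 0<\theta_c<\beta_1^2\le1 .
\end{equation}

For $0\le\theta<\theta_c$, the exponent $\nu$ is real on $[a_0,h_0]$, so $\GP=F$.
On this interval $\partial_h\nu=-\partial_h\Delta/(\pi\sqrt{1-\Delta^2})$.
We integrate by parts in $\Phi$ and put $h=a_0+t(h_0-a_0)$:
\begin{equation}\label{eq:Phit}
\Phi(\theta)=-\frac{2(h_0-a_0)^2}{3\pi}\int_0^1dt\,\frac{(1-t)^{3/2}}{t^{1/2}}\,\frac{\partial_h\Delta}{\sqrt U},
\qquad U=\frac{1-\Delta^2}{h-a_0}.
\end{equation}
Now let $\theta$ vary in the convex domain
\begin{equation}
{\cal D}=\{\theta\in\mathbb C:\ |\theta|<1,\ |\re\theta|<\theta_c\}.
\end{equation}
Appendix~\ref{app:edges} shows that $a_0(\theta)$ remains a simple root of $1-\Delta^2$, analytic in ${\cal D}$, and that no other root lies on the segment from $a_0(\theta)$ to $h_0$.
Thus $U$ has no zero on the simply connected set $[0,1]\times{\cal D}$, and $\sqrt U$ is single valued there.
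Eq.~\eqref{eq:Phit} therefore continues $F$ analytically to ${\cal D}$.
This domain contains the closed disk $|\theta|\le\theta_c$, except for the two points $\pm\theta_c$.

Near these points, appendix~\ref{app:sing} gives, with $y=\theta^2/\theta_c^2$,
\begin{equation}\label{eq:sing}
F=F_1(y)+F_2(y)\,(1-y)^2\ln(1-y),\qquad
F_2(1)=\frac{\cN}{32\pi}\sqrt{2|\partial_h\Delta(h_0,\theta_c)|}\;[\theta_cb_1'(\theta_c)]^2>0 .
\end{equation}
The functions $F_1$ and $F_2$ are analytic at $y=1$.
For $p\ge3$, the coefficient of $y^p$ in $(1-y)^2\ln(1-y)$ is $-2/[p(p-1)(p-2)]$.
Since $y=1$ is the only singularity in $|y|\le1$, Darboux's method~\cite[ch.~VI]{FS} gives
\begin{equation}\label{eq:large}
\boxed{\;\Gamma^{(p)}=-\frac{m_\varphi^4\sqrt{2|\partial_h\Delta(h_0,\theta_c)|}\;[\theta_cb_1'(\theta_c)]^2}{1024\,\pi^3\;p^3\;\theta_c^{2p}}\left[1+O(1/p)\right]\;}\,.
\end{equation}
The series converges absolutely at $\theta_c$, and $\GP$ is continuous by Eq.~\eqref{eq:trace}.
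We conclude that
\begin{equation}\label{eq:radius}
\boxed{\;\sum_{p\ge1}\Gamma^{(p)}\theta^{2p}=\GP(\theta)\ \ \mbox{for }0\le\theta\le\theta_c,\qquad\mbox{and the series diverges for }\theta>\theta_c\;}\,.
\end{equation}

Eqs.~\eqref{eq:thetac} and \eqref{eq:b1} imply $\beta_1^2-\beta_1^4/7<\theta_c<\beta_1^2$.
Near threshold this agrees with the breakdown scale found in Ref.~\cite{MM}.
For a massless daughter, $\theta_c$ is the zero of $b_1$.
Its value, $\theta_c\simeq0.908$, is familiar as the stability limit of the quadrupole ion trap~\cite{March}.
Note that the series is not limited by the onset of a tachyonic effective mass at $2\theta=h_0$.

\subsection{Resummation to broad resonance}

We next show that the complex function $F$ of Eq.~\eqref{eq:trace} is, for all $\theta>0$, the boundary value from above of the continued series.
The reason is that band edges can cross the threshold $h_0$ in one direction only.

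Let $e(\theta)$ be $a_n$ or $b_n$ with $n\ge1$, and suppose that $e(\theta_1)=h_0$ for some $\theta_1>0$.
Let $\psi$ be the real eigenfunction, normalized over one period.
It is either antiperiodic or orthogonal to the positive periodic ground state.
It therefore vanishes at some $z_0$, and then also at $z_0+\pi$.
Wirtinger's inequality gives $\int\psi'^2dz\ge1$, and the Hellmann--Feynman theorem gives
\begin{equation}\label{eq:down}
\theta_1e'(\theta_1)=\int2\theta_1\cos2z\;\psi^2\,dz=h_0-\int\psi'^2dz\le h_0-1<0 .
\end{equation}

Now fix any $\theta_1>0$ and a small $\ell>0$.
For real $\theta$ near $\theta_1$, we deform the path in $\Phi$ into three straight legs,
\begin{equation}
a_0(\theta)\ \to\ a_0(\theta)+i\ell\ \to\ h_0+i\ell\ \to\ h_0 .
\end{equation}
Near a band edge $e$ with label $n\ge0$, the function $1-(-1)^n\Delta=2\sin^2[\pi(\nu-n)/2]$ has a simple zero.
Hence
\begin{equation}\label{eq:local}
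\nu=n+\sqrt{h-e(\theta)}\times(\mbox{a nonvanishing analytic function of $h$ and $\theta$}).
\end{equation}
We treat the legs in turn.
\begin{itemize}
\item On the first leg, $h-a_0(\theta)$ does not depend on $\theta$, and $h$ stays away from $h_0$. By Eq.~\eqref{eq:local}, its contribution is analytic near $\theta_1$.
\item The second leg lies in $\im h>0$, where $\Delta\ne\pm1$ at $\theta_1$. Its contribution is analytic as well.
\item The third leg is analytic for the same reason, unless $h_0=e(\theta_1)$ for some band edge. In that case Eq.~\eqref{eq:down} gives $\im e(\theta)<0$ for $\im\theta>0$ near $\theta_1$. Then $h-e(\theta)$ stays in the open upper half plane along the whole leg. By Eq.~\eqref{eq:local}, the contribution is analytic for $\im\theta>0$ and continuous down to the real axis.
\end{itemize}
Every $\theta_1>0$ is thus the center of an upper half disk in which $F$ is analytic, with the boundary values~\eqref{eq:trace}.
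Two overlapping half disks share a real interval, so the functions agree on the overlap by the reflection principle.
For the same reason they agree with the Taylor series in $|\theta|<\theta_c$.
By compactness, for each $\theta>0$ the series continues analytically along the segment from $0$ to $\theta e^{i\alpha}$ for all small $\alpha>0$.
The value at the endpoint tends to $F(\theta)$ as $\alpha\to0$.

We now use Lindel\"of's summation theorem~\cite{Hardy}.
It states that if $f(y)=\sum_{p\ge1}f_py^p$ has a positive radius of convergence and continues analytically along the segment $[0,y]$, then $f(y)=\lim_{\delta\to0^+}\sum_pf_py^pp^{-\delta p}$.
We apply it at $y=\theta^2e^{2i\alpha}$ and take the real part.
Since the $\Gamma^{(p)}$ are real, we obtain, for $m_\varphi>2m_\chi$ and \emph{every} $\theta>0$,
\begin{equation}\label{eq:resum}
\boxed{\;\GP(\theta)=\lim_{\alpha\to0^+}\ \lim_{\delta\to0^+}\ \sum_{p\ge1}\Gamma^{(p)}\,\theta^{2p}\,p^{-\delta p}\cos(2p\alpha)\;}\,.
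\end{equation}
The sum converges absolutely for each $\delta>0$.
The only input on the right-hand side is the ordinary cuts~\eqref{eq:cutdef}.

\subsection{Kinematically closed decay}

The condition $h_0<1$ cannot be dropped.
Take $1<h_0\le2$, and use $r=1/4$ for the contours with $n\ge2$.
By Secs.~\ref{sec:band} and \ref{sec:orders}, the series of all cuts converges to $\sum_{n\ge2}\GP_n$ in a disk $|\theta|<\theta_0$ that does not depend on $h_0$.
Fix a small $\theta>0$ in this disk.
Since $a_1=1+\theta+O(\theta^2)$, we can choose $1<h_0<a_1(\theta)$.
Part of the first band then lies above threshold, so $\GP_1>0$.
The series of cuts converges, but it misses $\GP_1$ entirely.
So does Eq.~\eqref{eq:resum}, which returns the ordinary sum inside the disk of convergence.

The missing part is contained in the uncut diagrams at finite $\varepsilon$.
For $h_0\ge1$, define
\begin{equation}
L_\varepsilon(\theta)=\cN e^{3\pi i/4}\int_0^\infty dy\,\sqrt y\;\big[\nu-E-\nu_1\theta^2\big]_{h=h_0+i\varepsilon+iy}.
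\end{equation}
A periodic or antiperiodic eigenvalue obeys $|\im h|\le2|\im\theta|$, as one sees by taking the expectation value of $-\partial_z^2+2\theta\cos2z$.
Thus $\Delta\neq\pm1$ for $\im h\ge\varepsilon$ and $|\im\theta|<\varepsilon/2$, and $\nu$ continues analytically to this convex region.
By Eq.~\eqref{eq:nuexp}, the integrand is $O(y^{-3/2})$ at large $y$, locally uniformly in $\theta$.
Hence $L_\varepsilon$ is analytic in a strip around the whole real $\theta$ axis.

For $p\ge2$, the function $\nu_p$ is rational in $E$ and is $O(|h|^{-2})$ at infinity.
In each Taylor coefficient we can therefore rotate the path to the horizontal direction.
Eqs.~\eqref{eq:nup} and \eqref{eq:ring}, together with $J_s(\bar h)=\overline{J_s(h)}$ for the integral~\eqref{eq:J}, then give $[\theta^{2p}]L_\varepsilon=-2\overline{{\cal M}^{(p)}_\varepsilon}$.

For real $\theta$, dominated convergence gives $L_\varepsilon\to L_0$ as $\varepsilon\to0$.
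We rotate the path of $L_0$ to the real axis along the arcs $|E|=j+\frac12$.
Since $E$ and $\nu_1$ are real and regular for $h>h_0$, this gives $\im L_0=\GP$.
Lindel\"of's theorem now yields, for $m_\varphi\le2m_\chi$ and every $\theta>0$,
\begin{equation}\label{eq:resum2}
\boxed{\;\GP(\theta)=\lim_{\varepsilon\to0^+}\ \lim_{\delta\to0^+}\ \sum_{p\ge2}2\im{\cal M}^{(p)}_\varepsilon\;\theta^{2p}\,p^{-\delta p}\;}\,.
\end{equation}

\section{Equality at finite time}\label{sec:time}

We take $0<h_0<1$ and adopt the setting of Ref.~\cite{KS2}.
The daughter field starts in its vacuum at a zero of $\varphi$, so that $u''+(h+2\theta\sin2z)u=0$.
This shift of the time origin does not affect $\Delta$, $\nu$ or the bound~\eqref{eq:dyson}.
After $N$ periods, $T=2\pi N/m_\varphi$, the vacuum survives with probability $e^{-\Gamma(T)L^3T}$ in a volume $L^3$, where
\begin{equation}\label{eq:GT}
\Gamma(T)=\frac1{2T}\int\frac{d^3k}{(2\pi)^3}\ln[1+f_k(T)]=\frac{\cN}{\pi N}\int_{h_0}^\infty dh\,\sqrt{h-h_0}\,\ln|\alpha_N| .
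\end{equation}
Here $f_k$ is the occupation number and $\alpha_N$ is the Bogoliubov coefficient, with $|\alpha_N|^2=1+f_k$.

\subsection{Approach to the diagrammatic rate}

In the basis of the free waves $e^{\mp iEz}$, the one-period matrix has the form
\begin{equation}
M=\begin{pmatrix}\Delta-iS&B_+\\B_-&\Delta+iS\end{pmatrix},\qquad \Delta^2+S^2-B_+B_-=1,
\end{equation}
and $\alpha_N=(M^N)_{11}$.
The Cayley--Hamilton theorem gives $\alpha_N=\cos N\pi\nu-i\sigma\sin N\pi\nu$, with $\sigma=S/\sin\pi\nu$.
Equivalently,
\begin{equation}\label{eq:alphaN}
\alpha_N=e^{-iN\pi\nu}\,\frac{1-\rho\,e^{2\pi iN\nu}}{1-\rho},\qquad
\rho=\frac{\sigma-1}{\sigma+1}=\frac{B_+B_-}{(1+\sigma)^2\sin^2\pi\nu}.
\end{equation}
The reflection $z\to\pi-z$ reverses $\theta$ and preserves $\Delta$ and $S$, so $\rho$ is even in $\theta$.

We choose $r$ so that the half line $h=h_0+iy$, $y\ge0$, satisfies Eq.~\eqref{eq:region}.
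In the region~\eqref{eq:region}, and for small complex $\theta$, Eqs.~\eqref{eq:dyson} and \eqref{eq:nuexp} give $\sigma=1+O(\theta/E)$.
Evaluating the first Dyson term gives
\begin{equation}
B_\pm=\frac{\theta\sin\pi E}{E(h-1)}+O\left(|\theta|^2e^{\pi|\im E|}/|h|\right).
\end{equation}
It follows that, with a constant $C$ depending only on $h_0$,
\begin{equation}\label{eq:rho}
|\rho|\le\frac{C|\theta|^2}{|h|^2}\le\frac12,\qquad
\rho=\rho_1\theta^2+O\left(\frac{|\theta|^4}{|h|^2}\right),\qquad
\rho_1=\frac1{4h(h-1)^2}.
\end{equation}

Let $\theta$ be real.
A zero of $\alpha_N$ with $\im h>0$ would give a solution proportional to $e^{-iEz}$ for $z<0$ and to $e^{iEz}$ for $z>\pi N$, with the background set to zero there.
This would be a square-integrable eigenfunction of a self-adjoint operator with a nonreal eigenvalue, which is impossible.
For real $h\ge h_0$ one has $|\alpha_N|\ge1$.
Hence $\ln(\alpha_Ne^{iN\pi\nu})$ is analytic in the quadrant $\re h>h_0$, $\im h>0$, and continuous up to its boundary.

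On the real axis its real part is $\ln|\alpha_N|-N\pi\im\nu$.
On the vertical half line and on the arcs $|E|=j+\frac12$ attached to it, we can use principal logarithms in Eq.~\eqref{eq:alphaN}.
The function is then $O(|h|^{-2})$ there, and the arcs do not contribute as $j\to\infty$.
Rotating the path, we obtain the exact formula
\begin{equation}\label{eq:exactT}
\Gamma(T)-\GP=\frac{\cN}{\pi N}\re\left\{e^{3\pi i/4}\int_0^\infty dy\,\sqrt y\,
\Big[\ln\big(1-\rho\,e^{2\pi iN\nu}\big)-\ln(1-\rho)\Big]_{h=h_0+iy}\right\}.
\end{equation}
The path no longer passes near any resonance.

For small $\theta$, the derivative $\partial_h\nu$ is close to $1/(2\sqrt{h_0})$ near $h_0$, and $\nu-E=O(\theta^2)$ along the whole path.
Hence $\im\nu\ge c'\min(y,1)$, with $c'>0$ independent of $\theta$.
By Eq.~\eqref{eq:rho}, the integral of the first logarithm is $O(\theta^2N^{-3/2})$.

The second logarithm does not depend on $N$, and $-\ln(1-\rho)=\rho_1\theta^2+O(\theta^4/|h|^2)$.
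In the $\rho_1$ term we rotate the path further, to $h<h_0$.
There $\sqrt{h-h_0}$ is imaginary, so the real part comes only from the half residue at $h=0$.
It equals $-\pi\sqrt{h_0}\,\theta^2/4$.

Dividing by $\GP=\frac\pi4\cN\beta_1\theta^2[1+O(\theta^2)]$, we find that there is $\theta_*>0$ such that
\begin{equation}\label{eq:finite}
\boxed{\;\frac{\Gamma(T)}{\sum_p\Gamma^{(p)}\theta^{2p}}=1-\frac1N\left[\frac{\sqrt{h_0}}{\pi\beta_1}+O(\theta^2)\right]+O(N^{-3/2})\;}
\end{equation}
for all $N\ge1$ and $0<\theta\le\theta_*$.
The implied constants and $\theta_*$ depend only on $h_0$.
In particular, the total rate shows no crossover at $N\sim1/\theta$, where occupation numbers start to grow exponentially.
This proves, for small amplitude, the independence of the coupling inferred in Ref.~\cite{KS2}.

\subsection{Expansion at fixed time}

At fixed $N$, the integral in Eq.~\eqref{eq:exactT} is analytic in a small disk around $\theta=0$, and we can expand under the integral sign.
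The coefficient of $\theta^{2p}$ in the first logarithm is $\sum_{j=1}^pP_j(N,h)\,e^{2\pi ijNE}$.
Here $P_j$ is a polynomial in $N$ of degree at most $p-j$, whose coefficients are analytic along the path and are $O(|h|^{-2})$.
The only term of degree $p-1$ is
\begin{equation}
-\rho_1\,\frac{(2\pi iN\nu_1)^{p-1}}{(p-1)!}\,e^{2\pi iNE}.
\end{equation}
At large $N$ each integral is dominated by $y=0$, where $E=\sqrt{h_0}+iy/(2\sqrt{h_0})+O(y^2)$.
Laplace's method gives a factor $N^{-3/2}$, and we find
\begin{equation}\label{eq:secular}
[\theta^{2p}]\,\Gamma(T)=\Gamma^{(p)}+K_pN^{p-7/2}\left[\cos\Big(2\pi N\sqrt{h_0}+\frac{2p+1}{4}\pi\Big)+O(1/N)\right]+O(1/N).
\end{equation}
The constant $K_p\propto\rho_1(h_0)\,\nu_1(h_0)^{p-1}$ is real and nonzero.

For $p\le3$, the finite-time coefficient tends to the cut.
Any growth with $T$ of the individual resonance peaks at these orders (see Sec.~2.2 of Ref.~\cite{KS2}) cancels in the momentum integral.

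For $p\ge4$, the coefficient is unbounded.
Indeed, $N\sqrt{h_0}$ comes arbitrarily close to an integer for arbitrarily large $N$, and the cosine is then close to $\pm1/\sqrt2$.
Thus the expansion in $\theta$ and the limit $T\to\infty$ commute through sixth order, which is the order reached in Ref.~\cite{KS1}, and not beyond.
This is consistent with Eq.~\eqref{eq:finite}.
The growing terms come from expanding the bounded phase $e^{2\pi iN\nu(h_0,\theta)}$ of the modes near zero momentum.

\section{Conclusion and discussion}\label{sec:concl}

We have compared the parametric-resonance and Feynman-diagrammatic decay rates of a scalar condensate without truncating either of them.
Both are contour integrals of the Mathieu characteristic exponent.
Shrinking the contour first gives the growth factor integrated over an instability band, while expanding first gives the cuts.
This explains how a momentum distribution of finite width and one concentrated on the mass shell can have the same integral, a point raised in Ref.~\cite{KS1}.

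The agreement extends well beyond narrow resonance.
For an open decay channel, the cuts can be summed directly until the first band reaches zero momentum.
After that, the rate is the real part of their analytic continuation.
For a closed channel, the background can open a process that no cut describes, but the uncut diagrams still give the exact rate.

Several questions remain.
We have not determined the radius of convergence for $m_\varphi<2m_\chi$.
Eqs.~\eqref{eq:resum} and \eqref{eq:resum2} are exact, but we have not estimated how many orders are needed for a given accuracy.
The finite-time results are restricted to small amplitude, $0<2m_\chi<m_\varphi$ and whole periods.
They also use the absence of zeros of $\alpha_N$, which we derived from the self-adjointness of the bosonic mode equation.
This argument does not carry over to fermions, for which Ref.~\cite{KS2} finds that the two approaches disagree at late times in the Rabi model.

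\appendix

\section{Band edges at complex amplitude}\label{app:edges}

Here we prove the statement used below Eq.~\eqref{eq:Phit}.
Let $|\theta|<1$ and $x=|\re\theta|$.

We first locate the periodic roots in the half plane $\re h\le1$.
In the basis $e^{2ijz}$, the sites $j\ge1$ and $j\le-1$ form two identical tridiagonal blocks, with diagonal entries $4j^2-h$ and off-diagonal entries $\theta$.
The Hermitian part of each block is at least $4-1-2=1$, so the block is invertible.
The corner element of its inverse is
\begin{equation}
g=\frac1{4-h-\theta^2g_2},
\end{equation}
where $g_2$ is the corner element for the sites $j\ge2$.
The Hermitian part of that smaller block is at least $16-1-2=13$.
Thus $|g_2|\le1/13$ and $|g|\le13/38$.

We eliminate the two blocks in Eq.~\eqref{eq:hill} at $\kappa=0$.
Since $(1-\cos\pi E)/h$ has no zero in $\re h\le1$, the function $1-\Delta$ equals $h+2\theta^2g$ times a nonvanishing analytic factor.
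Because $|2\theta^2g|\le13/19<1$, all its zeros in this half plane have $|h|\le13/19$.
Rouch\'e's theorem on $|h|=1$ shows that there is exactly one, counted with multiplicity.
This simple root is the analytic continuation of $a_0(\theta)$.
From $a_0=-2\theta^2g$ we get
\begin{equation}
\left|a_0+\frac{\theta^2}2\right|=\frac{|a_0|\,|a_0+\theta^2g_2|}{4}\le\frac{13}{76}\left(\frac{13}{19}+\frac1{13}\right)<\frac17 .
\end{equation}
Since $-\re\theta^2=|\theta|^2-2x^2$, it follows that
\begin{equation}\label{eq:a0}
\re a_0<\frac9{14}-x^2 .
\end{equation}

We turn to the antiperiodic roots.
Taking the real part of the expectation value in the eigenfunction shows that each of them has $\re h\ge b_1(x)$.
In the basis $\sin z,\sin3z,\dots$, the value $b_1(x)$ is the lowest eigenvalue of the tridiagonal matrix with diagonal $(1-x,9,25,\dots)$ and off-diagonal entries $x$.
In its quadratic form we use $2x|v_1v_2|\le x^2v_1^2/7+7v_2^2$, and $2x|v_jv_{j+1}|\le v_j^2+v_{j+1}^2$ for $j\ge2$.
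This gives
\begin{equation}\label{eq:b1}
b_1(x)\ge1-x-\frac{x^2}7\qquad(0\le x\le1).
\end{equation}

Eqs.~\eqref{eq:a0} and \eqref{eq:b1} give $b_1(x)-\re a_0>(12x^2-14x+5)/14$.
This is positive, because the discriminant is $196-240<0$.
For $\theta\in{\cal D}$ we also have $h_0<b_1(x)$.
The segment from $a_0(\theta)$ to $h_0$ therefore lies in $\re h<b_1(x)\le1$.
In that half plane, $a_0$ is the only root of $1-\Delta^2$.

\section{Singularity at the critical amplitude}\label{app:sing}

Let $\theta$ be slightly below $\theta_c$, and put $d=b_1(\theta)-h_0>0$ and $x=h_0-h$.
By Eq.~\eqref{eq:local},
\begin{equation}
\nu=1-\sqrt{x+d}\;A(x,\theta),\qquad A(x,\theta)=\sum_{j\ge0}A_j(\theta)\,x^j .
\end{equation}
For small $\ell$, the function $A$ is analytic for $|x|\le2\ell$ and $\theta$ near $\theta_c$.
The relation $1+\Delta=2\sin^2[\pi(1-\nu)/2]$ fixes $A_0(\theta_c)=\sqrt{2|\partial_h\Delta(h_0,\theta_c)|}/\pi$.

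The part of $\Phi$ with $h<h_0-\ell$ is analytic at $\theta_c$.
This follows from Eq.~\eqref{eq:local} at $a_0$, after rescaling the interval to $[0,1]$.
Up to analytic terms, we thus have
\begin{equation}
F=\cN\int_0^\ell dx\,\sqrt{x(x+d)}\;A(x,\theta).
\end{equation}
The range $0<x<2d$ gives an analytic function, as the substitution $x=td$ shows.
In the range $2d<x<\ell$, we expand $\sqrt{1+d/x}$ and obtain
\begin{equation}
\cN\sum_{j,k\ge0}\binom{1/2}{k}A_j\,d^k\int_{2d}^\ell dx\,x^{j+1-k}.
\end{equation}
The terms with $k\ne j+2$ contain the factor $[d^k\ell^{j+2-k}-2^{j+2-k}d^{j+2}]/(j+2-k)$.
Their sum converges absolutely for complex $|d|<\ell/2$ and is analytic.
The terms with $k=j+2$ contain $d^{j+2}\ln(\ell/2d)$.
The nonanalytic part of $F$ is therefore
\begin{equation}
-\cN\ln d\,\sum_{j\ge0}\binom{1/2}{j+2}A_j\,d^{j+2}=\frac{\cN A_0(\theta_c)}{8}\,d^2\ln d\;[1+O(d)].
\end{equation}
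Finally, $b_1'(\theta_c)<0$ by Eq.~\eqref{eq:down}.
With $y=\theta^2/\theta_c^2$, the ratio $d/(1-y)$ is then analytic at $y=1$, where it equals $\theta_c|b_1'(\theta_c)|/2>0$.
This gives Eq.~\eqref{eq:sing}.

\end{document}
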